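# Sharp Asymptotics for Balanced Cuts of the Planar Uniform Spanning Tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spanning tree is $k$-splittable if one can delete $k-1$ edges and obtain $k$ components of equal size. The probability of this event governs the running time of the tree-based samplers used in redistricting. We prove that for the uniform spanning tree of the $n\times n$ grid it is $(c_k+o(1))\,n^{-3(k-1)/4}$, with $0<c_k<\infty$. This is a special case of a local limit theorem for the sizes of the components. The proof combines the Green's function method of Lawler and Viklund for the natural parametrization of loop-erased random walk with a smoothing estimate based on edge swaps.

## 1 Introduction

### 1.1 Introduction

A common way to divide a graph into $k$ connected parts of equal size is to sample a uniform spanning tree (UST) and search for $k-1$ edges whose removal does the job. If there are none, one samples again. This is the basic step of the recombination algorithms of [DDS], and it is natural to ask how often it succeeds.

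Charikar, Liu, Liu and Vuong [CLLV] conjectured that, on a grid with $N$ vertices, a polynomial fraction of the spanning forests with $k$ components are balanced. Cannon, Pegden and Tucker-Foltz [CPT] proved this by applying Wilson's algorithm to the dual tree. They showed that the UST is $k$-splittable with probability at least $N^{-2}$ for $k=2$, and at least $N^{-O(k)}$ in general. As far as we know, the true exponent has not been determined, even for $k=2$.

The answer can be guessed from the natural parametrization of loop-erased random walk (LERW). The edges that cut the tree into two large parts form a set of about $n^{5/4}$ elements [Ke, La], whose limiting count is described by Minkowski content [LV, HS]. Each such edge should hit a prescribed size with probability about $n^{-2}$. However, scaling limits determine sizes only up to $o(n^2)$, and we need them exactly. Our main theorem closes this gap.

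**Theorem 1.1.** *For each $k\ge2$ there is $c_k\in(0,\infty)$ such that, as $n\to\infty$ with $k\mid n^2$, the UST $T$ of the $n\times n$ grid satisfies*
$$\mathbf P\{T\text{ is $k$-splittable}\}=(c_k+o(1))\,n^{-3(k-1)/4}.$$

In particular, the expected number of trees drawn before the first success is asymptotic to $c_k^{-1}N^{3(k-1)/8}$. Theorem 2.3 is the complete statement and allows unequal sizes. We do not compute $c_k$.

Our starting point is the method of Lawler and Viklund [LV]. They study the length of LERW through its conditional expectation given the path grown so far. This is a sum of Green's functions, which are known sharply from [BLV]. Regions where that estimate is uninformative are declared closed, and their contribution is bounded separately. We apply this method to the number of cutting edges, with Wilson's algorithm in place of the growing path. We need only the mean of the resulting martingale, so their $L^2$ comparison with SLE is replaced by a direct computation.

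Two other ideas are borrowed. Growing the tree from a fine net is due to Schramm [S]. Proving a local limit theorem by making many boxes conditionally independent goes back to Dobrushin and Tirozzi [DT]. The main new step is to obtain cancellation in each box, at every frequency, by swapping edges.

### 1.2 Overview of the proof of Theorem 1.1

- We give each choice of $k-1$ edges the weight $n^{-5(k-1)/4}$ and consider the expected measure $\nu_n$ of the resulting vector of sizes.
- We reveal the dual tree spanned by a net. An edge is *open* if it is not close to this tree. The expected contribution of open edges is a Green's function integral, and closed edges are negligible. This gives convergence of $\nu_n$ on the macroscopic scale (Section 5).
- To bound the Fourier transform of $\nu_n$ at frequency $R^{-2}$, we tile the grid by boxes of side $R$ and condition on the connections inside each box. The boxes become independent.
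- Near an interface, a subtree with about $R^2$ vertices can be cut off and attached to the other side. The number of such swaps is a product of two natural lengths, so it has order $R^{5/2}$, both before and after the swap. This gives a fixed amount of cancellation in each of about $n/R$ boxes (Section 6).
- Translating interfaces shows that the limiting density is positive (Section 7).

## 2 Preliminaries

### 2.1 Discrete set-up

Fix $k\ge2$ and write $q=k-1$, $N=n^2$, $Q=[0,n]^2$. Distances between edges are measured between midpoints. Constants may depend on $k$ and on the parameter $\alpha$ below, but not on $n$.

- The grid $G_n$ has as its vertex set $V$ the centers of the unit squares of $Q$. Each edge $e$ crosses one edge $e^*$ of $\mathbb Z^2$. Let $A=\mathbb Z^2\cap(0,n)^2$. Then $T^*=\{e^*:e\notin T\}$ is the wired UST on $A$. The *branch* of a dual vertex is its path to the boundary.

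- For $e\in T$, let $C_e$ be the cycle of $T^*\cup\{e^*\}$. It is a loop or a crosscut of $Q$, and it separates the two components of $T-e$. Put
$$\operatorname{Tr}(\ell)=\{e\in T:\operatorname{diam}C_e\ge\ell\}.$$
If both components have diameter at least $3\ell$, then $e\in\operatorname{Tr}(\ell)$.

- An edge of a forest is *$\ell$-central* if it lies on a path of the forest that reaches distance $\ell$ from it in both directions.

- Let $D\subset\mathbb Z^2$ be finite and simply connected, and let $\widehat D$ be the interior of the union of the closed unit squares centered at its points. A *chord* is a self-avoiding path in $D$ together with a boundary edge at each end. Boundary edges are identified with their midpoints, which lie on $\partial\widehat D$.

- For $X\subset D$, put
$$W_D(X)=4^{-|X|}\exp\big(m\{\text{loops in $D$ that meet }X\}\big),$$
where $m$ is the random walk loop measure. By Wilson's algorithm, $W_D(X)$ is the probability that the wired UST on $D$ contains a prescribed union of branches whose vertex set in $D$ is $X$; see [LL, Chapter 9]. We apply $W_D$ to a path through its set of vertices in $D$.

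- For an edge $g=\{x,y\}\subset D$, let $p_D(g;a,b)$ be the sum of $W_D(\gamma)$ over chords that contain $g$ and have ends $a,b$. This is the probability that the branches of $x$ and $y$ are disjoint in $D$ and exit through $a$ and $b$, in some order.

### 2.2 Loop-erased random walk and the whole-plane tree

Let $H(x,\cdot)$ be the law of the edge through which random walk from $x$ exits $D$. Let $d=\operatorname{dist}(x,\mathbb Z^2\setminus D)$, and let $r$ be the conformal radius of $\widehat D$ at $x$. Put $S=\sin(\pi\omega)$, where $\omega$ is the harmonic measure from $x$ of a boundary arc between $a$ and $b$.

**Lemma 2.1.** *There are universal constants $C,c_*\in(0,\infty)$ such that the following hold.*

(a) *If $d\ge10$, then $p_D(g;a,b)\le Cd^{-3/4}H(x,a)H(x,b)$.*

(b) *Fix $s>0$. As $d\to\infty$,*
$$p_D(g;a,b)=(c_*+o(1))\,r^{-3/4}S\,H(x,a)H(x,b),$$
*uniformly over $D$ and over $a,b$ with distinct outer endpoints and $S\ge s$.*

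(c) *The image of $H(x,\cdot)$ under a conformal map $(\widehat D,x)\to(\mathbb D,0)$ tends to the uniform law on the circle as $d\to\infty$, uniformly in $D$.*

*Proof.* Condition the branch of $x$ to exit through $a$. By [LV, Section 6.5], an independent walk from $y$ reaches distance $d/2$ without hitting it with probability $O(d^{-3/4})$. By the Harnack inequality, the walk then exits through $b$ with probability $O(H(x,b))$. This gives (a).

We have $p_D(g;a,b)=4H_\partial(a,b)P$, where $H_\partial$ is the boundary Poisson kernel and $P$ is the probability that LERW from $a$ to $b$ uses $g$. The main theorem of [BLV] states that $P=c\,r^{-3/4}[S^3+O(r^{-u})]$ for some $u>0$. By [KL] (see also [BLV]), $H_\partial(a,b)=(c'+o(1))S^{-2}H(x,a)H(x,b)$. This gives (b). Part (c) is in [KL]. ∎

Let $\mathcal U$ be the UST of the whole square lattice. Its dual $\mathcal U^*$ has the same law, up to translation.

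**Lemma 2.2.** *Given $\epsilon,\eta>0$, there is $K$ such that for all large $R$ the following hold in any given box of side $5R$, with probability at least $1-\eta$.*

(P1) *Every path of $\mathcal U$ or $\mathcal U^*$ in the box has at most $KR^{5/4}$ edges. If its diameter is at least $\epsilon R$, it has at least $R^{5/4}/K$ edges.*

(P2) *In the box, the $\epsilon R$-central edges of $\mathcal U$ are at distance at least $R/K$ from the $\epsilon R$-central edges of $\mathcal U^*$.*

These are known results. The upper bound in (P1) follows from [BM, Theorem 1.1] and [La]. The lower bound is the equicontinuity of the embedding of the rescaled tree, which is part of the tightness theorem [BCK, Theorem 1.1]. Statement (P2) is the disjointness of the trunk and the dual trunk [S, Section 10].

### 2.3 Complete statement of main result

A *cut* of $T$ is a set of $q$ edges of $T$ together with a labeling $V_1,\dots,V_k$ of the components that remain when they are deleted. Let $Z_m$ be the number of cuts with $(|V_1|,\dots,|V_k|)=m$. Put
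$$\Sigma_k=\{x\in(0,1)^k:x_1+\dots+x_k=1\}.$$

**Theorem 2.3.** *There is a smooth, strictly positive function $\Phi_k$ on $\Sigma_k$ such that*
$$\mathbf E[Z_m]=n^{-3q/4}\big(\Phi_k(m/N)+o(1)\big),$$
*uniformly for $m/N$ in compact subsets of $\Sigma_k$.*

Suppose $T$ has a cut into equal parts. An edge belongs to this cut exactly when the sizes of its two sides are multiples of $N/k$, so the edge set is unique. Hence $Z_m=k!\,1\{T\text{ is $k$-splittable}\}$ when all $m_j=N/k$. Theorem 1.1 follows with $c_k=\Phi_k(1/k,\dots,1/k)/k!$.

## 3 Core argument

### 3.1 Statements

Let $\nu_n(m)=n^{-5q/4}\mathbf E[Z_m]$. For $\theta\in\mathbb R^k$, put $\|\theta\|=\max_{i,j}\operatorname{dist}(\theta_i-\theta_j,2\pi\mathbb Z)$. Let $\alpha>0$ be small.

**Proposition 3.1.** *If $\chi:\mathbb R^k\to\mathbb R$ is bounded and Lipschitz, and vanishes unless all coordinates are at least $2\alpha$, then $\sum_m\chi(m/N)\nu_n(m)$ converges as $n\to\infty$.*

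*Proof.* See Section 5.

**Proposition 3.2.** *For large $n$ there is a measure $\nu_n^\alpha$ that agrees with $\nu_n$ on $\{\min_jm_j\ge\alpha N\}$ and satisfies*
$$\Big|\sum_m\nu^\alpha_n(m)e^{i\theta\cdot m}\Big|\le C\exp\big(-c(N\|\theta\|)^{1/2}\big).$$

*Proof.* See Section 6.

**Proposition 3.3.** *For $x\in\Sigma_k$ there is $c(x)>0$ such that, for all small $\epsilon$,*
$$\liminf_{n\to\infty}\nu_n\Big\{m:\Big|\sum_{j\le i}(m_j/N-x_j)\Big|\le\epsilon\ \text{ for all }i\le q\Big\}\ge c(x)\epsilon^q.$$

*Proof.* See Section 7.

### 3.2 Proof of Theorem 2.3

Set $\theta_k=0$, write $\widehat\nu_n(\theta)$ for the sum in Proposition 3.2, and define
$$h_n(x)=\frac{N^q}{(2\pi)^q}\int_{[-\pi,\pi]^q}\widehat\nu_n(\theta)\,e^{-iN\theta\cdot x}\,d\theta .$$
By Fourier inversion, $h_n(m/N)=n^{3q/4}\mathbf E[Z_m]$ when $\min_j m_j\ge\alpha N$. After the substitution $t=N\theta$, the integrand is bounded by $Ce^{-c|t|^{1/2}}$. Thus every derivative of $h_n$ is bounded uniformly in $n$.

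By the Arzelà–Ascoli theorem, $(h_n)$ has smooth subsequential limits. Proposition 3.1 shows that they all agree on $\{\min_j x_j>2\alpha\}$. Since $\alpha$ is arbitrary, this defines $\Phi_k$ and proves locally uniform convergence. Letting $\epsilon\to0$ in Proposition 3.3 gives $\Phi_k(x)>0$. ∎

## 4 Spanning tree estimates

### 4.1 Boundary conditions

Given the edges outside a box, a UST restricted to the box is the UST of the box with some boundary vertices identified. It therefore lies stochastically between the wired and the free UST of the box [FM, BLPS]. The same bounds hold for $\mathcal U$.

**Lemma 4.1.** *Let $B\subset B'\subset G_n$ be concentric boxes with sides $R$ and $LR$, where $L\ge2$. Given $T$ outside $B'$, the law of $T$ in $B$ is within total variation distance $CL^{-2}$ of the law of $\mathcal U$ in $B$.*

*Proof.* Let $P_{\rm w},P_{\rm f}$ be the wired and free measures on $B'$. Couple each of the two laws monotonically with $P_{\rm w}$. This bounds the distance by $2\sum_{e\subset B}(P_{\rm f}(e)-P_{\rm w}(e))$.

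The probability $P_{\rm w}(e)$ is an effective resistance. The potential $v$ of the unit current across $e$ in the whole lattice has energy $1/2$, and at distance $t$ it satisfies $|v|=O(t^{-1})$ and $|\nabla v|=O(t^{-2})$. Cutting $v$ off at distance $cLR$ in the variational formula for resistance gives $P_{\rm w}(e)\ge\frac12-C(LR)^{-2}$. By duality, $P_{\rm f}(e)\le\frac12+C(LR)^{-2}$. Sum over $e$. ∎

**Lemma 4.2.** *Let $\Lambda\subset A$ be a box of side $\ell$ centered at $x$, and let $y$ be a neighbor of $x$. Given the edges with no endpoint in $\Lambda$, the probability that $T^*$ does not join $x$ to $y$ within $\Lambda$ is at most $C\ell^{-3/4}$. Also, a given edge is $\ell$-central in $\mathcal U$ or in $\mathcal U^*$ with probability at most $C\ell^{-3/4}$.*

*Proof.* The event is decreasing, so we may use the wired UST on $\Lambda$. There it says that the branches of $x$ and $y$ are disjoint. Sum Lemma 2.1(a) over $a,b$.

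If an edge is $\ell$-central, the endpoints of its dual edge are not joined within distance $\ell/2$ in the dual tree. So the same argument gives the last claim. ∎

### 4.2 Maximal estimate

The following plays the role of the maximal estimate of [LV]. It holds up to the boundary.

**Proposition 4.3.** *For each integer $p\ge1$ and each box $B$ of side $\ell\ge1$,*
$$\big\|\,|\operatorname{Tr}(\ell)\cap B|\,\big\|_p\le C_p\ell^{5/4}.$$
*Consequently, for $1/n\le\epsilon\le1$,*
$$\big\|\,|\operatorname{Tr}(\epsilon n)|\,\big\|_p\le C_p\epsilon^{-3/4}n^{5/4},\qquad \Big\|\max_z|\operatorname{Tr}(\epsilon n)\cap B(z,10\epsilon n)|\Big\|_p\le C_p\,\epsilon\, n^{5/4}.\tag{4.1}$$

*Proof.* In this proof, distances smaller than one are replaced by one. For $e_1,\dots,e_p\in B$, let $s_i$ be the minimum of $\ell$, of $\operatorname{dist}(e_i,\partial Q)$, and of the distances from $e_i$ to the other $e_j$. Apply Lemma 4.2 successively in disjoint boxes of sides comparable to $s_i$. This gives
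$$\mathbf P\{e_1,\dots,e_p\in\operatorname{Tr}(\ell)\}\le C_p\prod_i\Big(\ell^{-3/4}+\operatorname{dist}(e_i,\partial Q)^{-3/4}+\sum_{j\ne i}|e_i-e_j|^{-3/4}\Big).$$

Expand the product, and draw an arrow from $i$ to $j$ for each factor $|e_i-e_j|^{-3/4}$ chosen from the $i$th bracket. Summing over a variable with no incoming arrow gives $O(\ell^{5/4})$. After repeating this, only disjoint cycles remain.

In a cycle of length $t\ge2$, one summation removes two factors and gives $O(\ell^{1/2})$, by the Cauchy–Schwarz inequality. The remaining path gives $O(\ell^{2+5(t-2)/4})$. The cycle therefore contributes $O(\ell^{5t/4})$, which proves the first bound.

For (4.1), cover $Q$ by $O(\epsilon^{-2})$ boxes of side $\epsilon n$. The first estimate is Minkowski's inequality. For the second, we may assume $p\ge8$, and we bound the $p$th power of the maximum by a sum over boxes. ∎

## 5 Open and closed edges: proof of Proposition 3.1

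### 5.1 Setup

We choose small parameters $\epsilon,\delta,\rho$ in this order, with $1/\delta$ an integer, and then let $n\to\infty$. Let $\operatorname{Tr}_0$ be the set of edges of $T$ with at least $\alpha N$ vertices on each side. Then $\operatorname{Tr}_0\subset\operatorname{Tr}(cn)$, and we take $\epsilon<c$.

Let $U$ be the union of the branches of the *net points*, the points of $A$ nearest to those of $n\delta\mathbb Z^2\cap(0,n)^2$. The set $U\cup\partial Q$ is connected and $O(\delta n)$-dense in $Q$. Hence a random walk or Brownian motion travels distance $\ell$ without hitting it with probability at most
$$Ce^{-c\ell/(\delta n)}.\tag{5.1}$$

Let $\mathcal B$ be the event that some branch has diameter greater than $\epsilon n/3$ before it reaches $U\cup\partial Q$. Then
$$\lim_{\delta\to0}\limsup_{n\to\infty}\mathbf P(\mathcal B)=0.\tag{5.2}$$
To see this, use nets of mesh $2^{-j}\delta n$ until all vertices are included. The branch from a point of the $j$th net to the tree spanned by the previous net is a LERW. By (5.1), its diameter exceeds $2^{-j/2}\epsilon n/10$ with probability at most $C\exp(-c2^{j/2}\epsilon/\delta)$. Sum over the $O(4^j\delta^{-2})$ points and over $j\geq1$.

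By [LSW] and Wilson's algorithm, $U/n$ converges in law in the Hausdorff metric. The limit is a finite union of simple SLE$_2$ curves, each meeting the boundary and the earlier curves only at its endpoint. Its complement $\Omega$ in $(0,1)^2$ is therefore simply connected and has area one. We use a coupling in which the convergence is almost sure.

Let $z_0=(\delta/2,\delta/2)$, and let $D$ be the component of $A\setminus U$ at $nz_0$. Let $\psi_n:\mathbb D\to n^{-1}\widehat D$ and $\psi:\mathbb D\to\Omega$ be the conformal maps taking $0$ to $z_0$ with positive derivative. By the Carathéodory theorem, $\psi_n\to\psi$ locally uniformly. All the images have area at most one, so
$$|\psi_n'|^2\to|\psi'|^2\quad\text{in }L^1(\mathbb D).\tag{5.3}$$

### 5.2 Open and closed edges

An edge $e$ is *open* if $\operatorname{dist}(e^*,U\cup\partial Q)\ge\rho n$, and *closed* otherwise. Let $\mathcal D$ be the event that $e^*\subset D$ for every open edge and that $\widehat D$ has area at least $(1-\epsilon^2)N$. It is determined by $U$, and $\mathbf P(\mathcal D)\to1$.

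**Lemma 5.1.** *Let $J$ be the number of closed edges in $\operatorname{Tr}_0$. For fixed $\delta$ and $p$,*
$$\lim_{\rho\to0}\limsup_{n\to\infty}n^{-5/4}\|J\|_p=0.$$

*Proof.* By (4.1) and interpolation, it suffices to treat $p=1$. Fix a small $\beta$. By Proposition 4.3, the edges within $\beta n$ of $\partial Q$ or of a net point contribute at most $C(\beta^{1/4}+\delta^{-2}\beta^{5/4})n^{5/4}$.

Cover the remaining edges by boxes of side $R=\lfloor\sigma n\rfloor$, where $\sigma\ll\beta$. Use Lemma 2.2 with parameters $1$ and $\sigma^2$, and transfer it to $T$ by Lemma 4.1. For each box, (P2) fails in the concentric box of side $5R$ with probability at most $C(\sigma/\beta)^2$. By the Cauchy–Schwarz inequality and Proposition 4.3, the boxes where it fails contribute at most
$$C\sigma^{-2}\,(\sigma/\beta)\,(\sigma n)^{5/4}=C\beta^{-1}\sigma^{1/4}n^{5/4}.$$

In the other boxes, the edges of $\operatorname{Tr}_0$ are $R$-central. So are the nearby edges of $U$, since they lie on paths from net points to $\partial Q$. Thus no edge of $\operatorname{Tr}_0$ in these boxes is closed if $\rho<\sigma/(2K)$. Let $\rho\to0$, then $\sigma\to0$, then $\beta\to0$. ∎

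### 5.3 Two comparisons

We identify boundary edges of $D$ with points of the unit circle through $\psi_n$. For a subset $I$ of the circle, put
$$\mu_n(I)=\int_{\mathbb D}\omega(w,I)\,|\psi_n'(w)|^2\,dw,$$
where $\omega$ is harmonic measure and $dw$ is area.

Consider $q$ pairs $\{a_i,b_i\}$ of distinct points on the circle, no two pairs interlaced. Straight segments joining the pairs cut the disk into $k$ regions, which meet the circle in sets $I_1,\dots,I_k$. Define
$$\chi_n(a,b)=\sum_{\text{labelings}}\chi\big(\mu_n(I_1),\dots,\mu_n(I_k)\big).$$
Put $\chi_n=0$ for all other configurations.

Now consider chords $\gamma_1,\dots,\gamma_q$ of $D$, each with a marked edge $e_i^*$ such that $e_i$ is open. Call this family *tame* if each chord has diameter at most $\epsilon n$ and the marked edges are at mutual distance at least $10\epsilon n$. For a tame family, the set $U\cup\partial Q\cup\bigcup\gamma_i$ has $k$ faces in $Q$. Let $\chi(\gamma)$ be the sum over labelings of $\chi$ evaluated at their areas divided by $N$.

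**Lemma 5.2.** *On $\mathcal D$, if $\delta$ is small enough in terms of $\epsilon$, every tame family satisfies*
$$|\chi(\gamma)-\chi_n(a,b)|\le C\epsilon^2,\qquad 1-C\epsilon^2\le\frac{W_D(\bigcup\gamma_i)}{\prod W_D(\gamma_i)}\le1.$$
*Moreover, suppose a chord of diameter at most $\epsilon n$ cuts the circle into two arcs of $\mu_n$-mass at least $2\alpha$. Then its two faces have area at least $\alpha N$.*

*Proof.* The $k$ components of $\widehat D\setminus\bigcup\gamma_i$ lie in the $k$ different faces. Start a Brownian motion at distance at least $\epsilon n$ from the chords. By (5.1), with probability $1-O(e^{-c\epsilon/\delta})$ it exits $\widehat D$ through the set $I_j$ belonging to its own component. The other points of $Q$ have area $O(\epsilon^2N)$. So each $\mu_n(I_j)$ is within $C\epsilon^2$ of the normalized area of the corresponding face. This gives the first assertion, and the same argument for one chord gives the last.

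The ratio of weights is at most one, and only loops that meet two chords contribute to it. Such a loop crosses the annulus with radii $2\epsilon n$ and $4\epsilon n$ about some $e_i$. For $x,x'$ on the boundary of the inner disk, let $P(x,x')$ be the probability that a walk from $x$ leaves the outer disk and then first returns to the inner disk at $x'$, all within $D$.

By (5.1), the row sums of $P$ are at most $\tau=Ce^{-c\epsilon/\delta}$. By the standard bound on the hitting distribution of a disk [LL, Section 6.3], its entries are at most $C\tau/(\epsilon n)$. The crossing loops therefore have mass $\sum_j\operatorname{tr}(P^j)/j\le C\tau$, which is at most $\epsilon^2$ for small $\delta$. ∎

### 5.4 Conclusion

Let $X_n$ be $n^{-5q/4}$ times the sum of $\chi(|V_1|/N,\dots,|V_k|/N)$ over all cuts. We must show that $\mathbf E[X_n]$ converges. Our approximation to its conditional expectation given $U$ is
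$$Y_n=1_{\mathcal D}\,\frac{n^{-5q/4}}{q!}\sum_{e_1,\dots,e_q\text{ open}}\ \sum_{\{a_i,b_i\}}\chi_n(a,b)\prod_{i=1}^qp_D(e_i^*;a_i,b_i).$$
We claim that
$$\limsup_{n\to\infty}\big|\mathbf E[X_n]-\mathbf E[Y_n]\big|\le C\epsilon\tag{5.4}$$
if first $\delta$ and then $\rho$ are chosen small enough.

*Reduction to tame families.* Every edge of a cut counted by $X_n$ lies in $\operatorname{Tr}_0$. Discard the cuts that contain a closed edge or two edges within distance $10\epsilon n$, and discard the event $\mathcal B\cup\mathcal D^c$. By Hölder's inequality, Lemma 5.1, (4.1) and (5.2), the expected loss is at most $C\epsilon$.

For an edge $e$ of a remaining cut, the branches from the endpoints of $e^*$ are disjoint in $D$, since otherwise $\operatorname{diam}C_e\le\epsilon n$. Together with $e^*$ they form a chord. These chords form a tame family, whose faces contain the components of the cut. It follows that $\mathbf E[X_n]$ is within $C\epsilon$ of the mean of
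$$1_{\mathcal D}\,\frac{n^{-5q/4}}{q!}\sum_{\text{tame}}W_D\Big(\bigcup\gamma_i\Big)\chi(\gamma).\tag{5.5}$$

*Comparison with $Y_n$.* Let $T^{(1)},\dots,T^{(q)}$ be conditionally independent copies of $T$ given $U$. The weight $\prod W_D(\gamma_i)$ is the conditional probability that $e_i$ has chord $\gamma_i$ in $T^{(i)}$ for every $i$. Each copy has the law of $T$, so Hölder's inequality and (4.1) also control sums with these weights.

Suppose $\chi_n(a,b)\ne0$, or the family is tame and $\chi(\gamma)\neq 0$. By Lemma 5.2, $e_i$ lies in the set $\operatorname{Tr}_0$ of its copy whenever $\operatorname{diam}\gamma_i\le\epsilon n$. Otherwise $e_i$ lies in $\operatorname{Tr}(\epsilon n)$ and $\mathcal B$ occurs in that copy.

Hence (4.1) and (5.2) show that families that are not tame contribute at most $C\epsilon$ to $\mathbf E[Y_n]$. By Lemma 5.2 and (4.1), the contribution of the tame families differs from the mean of (5.5) by at most $C\epsilon^2$. This proves (5.4).

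*The limit.* Keep $\epsilon,\delta,\rho$ fixed. By Lemma 2.1(a), $|Y_n|\le C(\rho)$. Suppose $e$ is open and $e/n\to z\in\Omega$. By Lemma 2.1, the measure $n^{3/4}p_D(e^*;\cdot,\cdot)$ on ordered pairs converges weakly to
$$c_*\,r_\Omega(z)^{-3/4}S_z(a,b)\,\omega_z(da)\,\omega_z(db).$$
Here $r_\Omega(z)$ is the conformal radius, and $\omega_z$ and $S_z$ are the harmonic measure and sine seen from $\psi^{-1}(z)$. The pairs excluded in Lemma 2.1(b) cause no difficulty: by (a) and (c), their total mass is at most $C(\rho)s+o(1)$.

By (5.3), $\chi_n$ converges uniformly to a bounded function that is continuous wherever the $2q$ points are distinct. The set $\{z:\operatorname{dist}(z,\partial\Omega)=\rho\}$ has area zero. Thus $Y_n$ is a Riemann sum that converges almost surely, and $\mathbf E[Y_n]$ converges by bounded convergence. Since $\epsilon$ is arbitrary, (5.4) shows that $\mathbf E[X_n]$ converges. ∎

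## 6 Smoothing estimate: proof of Proposition 3.2

### 6.1 Setup

For $R$ a power of two, tile $V$ by $R\times R$ boxes, starting from the lower left corner. Boxes along the top and right sides may be incomplete. These tilings are nested.

Fix a power of two $R_1$ with $\beta n\le R_1<2\beta n$, where $\beta$ is a small multiple of $\alpha$. Call a cut *spread* if each $V_j$ meets at least $\alpha N/R_1^2$ boxes of side $R_1$. Define $\nu_n^\alpha$ in the same way as $\nu_n$, but counting only spread cuts.

A cut with all sizes at least $\alpha N$ is spread. In a spread cut, every $V_j$ has diameter at least $cn$ and meets $[\beta n,(1-\beta)n]^2$. In particular, the edges of the cut lie in $\operatorname{Tr}(c'n)$. By (4.1), $\nu_n^\alpha$ has bounded mass, so we may assume that $N\|\theta\|$ is large.

Let $R_0$ be a large power of two, chosen in Section 6.2. We distinguish two cases.

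- *Low frequency:* $R_0^2\|\theta\|\le1$. Choose the power of two $R\ge R_0$ with $1/4<R^2\|\theta\|\le1$.
- *High frequency:* $R_0^2\|\theta\|>1$. Put $R=R_0$.

In both cases $n/R\asymp(N\|\theta\|)^{1/2}$, and we may assume that $R/R_1$ is small.

The graph joining labels $i,j$ when $\operatorname{dist}(\theta_i-\theta_j,2\pi\mathbb Z)<\|\theta\|/k$ is disconnected. We can therefore divide the labels into two nonempty groups, *red* and *blue*, so that
$$\|\theta\|/k\le\operatorname{dist}(\theta_i-\theta_j,2\pi\mathbb Z)\le\|\theta\|\qquad\text{for $i$ red and $j$ blue}.\tag{6.1}$$

Fix $q$ edges, and fix labels for their endpoints. On the event that these data describe a cut, they determine the label of every vertex. A box of side $R$ is *unmarked* if it is complete and contains none of these endpoints.

For an unmarked box $B$, let $F_B$ be the restriction of $T$ to $B$. Each of its components meets the perimeter of $B$. Let $\pi_B$ be the partition of the perimeter induced by $F_B$. Let $\mathcal G$ be generated by all the $\pi_B$ and by the states of all edges not contained in unmarked boxes.

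Given $\mathcal G$, the forests $F_B$ are independent. Each is uniform on the class $\Omega_B$ of spanning forests of $B$ that induce $\pi_B$ and whose components all meet the perimeter. Indeed, any choice of such forests produces a spanning tree with the same data.

The event $\mathcal H$ that our data describe a spread cut belongs to $\mathcal G$. This is because a label occurs in an unmarked box exactly when it occurs on its perimeter. On $\mathcal H$, the labels of all vertices outside the interiors of unmarked boxes are $\mathcal G$-measurable.

Put
$$u(F_B)=\exp\Big(i\sum_{v\in B}\theta_{\operatorname{label}(v)}\Big),\qquad \varphi_B=\mathbf E[u(F_B)\mid\mathcal G].$$
Then, on $\mathcal H$,
$$\Big|\mathbf E\big[e^{i\sum_j\theta_j|V_j|}\mid\mathcal G\big]\Big|=\prod_{B\text{ unmarked}}|\varphi_B|.\tag{6.2}$$

### 6.2 Regular boxes

Let $L$ be a large integer, chosen in Section 6.4, and put $\eta=L^{-2}$. For a box $B$ of the tiling, let $B^+$ be the concentric box of side $5R$. We choose constants in the following order, applying Lemma 2.2 each time with error probability $\eta/4$.

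1. Let $K_0$ correspond to $\epsilon_0=1/4$.
2. By Lemma 4.2, the expected number of $(R/4)$-central edges of $\mathcal U^*$ in $B^+$ within $\sigma R$ of the lines of the tiling is at most $C\sigma R^{5/4}$. Choose $\sigma\le1/4$ so that this number is less than $R^{5/4}/K_0$ with probability at least $1-\eta/4$.
3. Let $K_1\ge1/\epsilon_1$ correspond to $\epsilon_1=\sigma/10$.
4. Let $K_2\ge1/\epsilon_2$ correspond to $\epsilon_2=1/(40K_1)$.

Call $B$ *regular* if (P1) and (P2) hold in $B^+$ for all three pairs $(\epsilon_i,K_i)$, and the bound in step 2 holds. This event depends only on the concentric box of side $9R$. For $\mathcal U$ it has probability at least $1-\eta$ once $R\ge R_0$. We also take $R_0$ large enough to absorb all lattice rounding below.

### 6.3 Swaps

Let $F\in\Omega_B$ and $f\in F$. If one component of $F-f$ avoids the perimeter, we call it *pendant* and denote its vertex set by $D_f$.

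Put $\lambda=K_2^{-2}$. A *swap* replaces $F$ by $F-f+g$, where $|D_f|\ge\lambda R^2$ and $g\ne f$ joins $D_f$ to its complement. A swap preserves $\Omega_B$, and its reverse is also a swap. So swaps define an undirected graph on $\Omega_B$.

Fix a large constant $K$. At low frequency, call $B$ *active* if both of the following hold:

- $F_B$ and all its neighbors have degree at most $KR^{5/2}$;
- at least $R^{5/2}/K$ neighbors $F'$ satisfy $|u(F')-u(F_B)|\ge1/K$.

At high frequency, call $B$ active if $\Omega_B$ contains two forests whose values of $u$ differ by at least $1/K$.

**Lemma 6.1.** *There is $c_0\in(0,1)$ such that $|\varphi_B|\le1-c_0\mathbf P\{B\text{ active}\mid\mathcal G\}$.*

*Proof.* Write $\operatorname{Var}u=1-|\varphi_B|^2\le2(1-|\varphi_B|)$ for the variance under the uniform law on $\Omega_B$.

At low frequency, sum the inequality
$$|u(F)-u(F')|^2\le2|u(F)-\varphi_B|^2+2|u(F')-\varphi_B|^2$$
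over ordered pairs of neighbors that both have degree at most $KR^{5/2}$. Dividing by $|\Omega_B|$ gives
$$K^{-3}R^{5/2}\,\mathbf P\{B\text{ active}\mid\mathcal G\}\le4KR^{5/2}\operatorname{Var}u.$$

At high frequency, an active box has $\operatorname{Var}u\ge(2K^2|\Omega_B|)^{-1}$, and $|\Omega_B|\le4^{R_0^2}$. ∎

An *interface path* is a path of $T^*$ each of whose edges separates a red vertex from a blue vertex.

**Lemma 6.2.** *The following holds if $K$ is large enough. Suppose that an interface path of diameter at least $4R$ meets a regular box $B$, and that $B$ and its eight neighbors are unmarked. Then one of these nine boxes is active.*

*Proof.* **Step 1: a piece of the interface inside one box.** Follow the path from a point of $B$ until it reaches distance $R$ from that point. This subpath contains a crossing of the annulus with radii $R/3$ and $2R/3$. The edges of the crossing are $(R/4)$-central, and by (P1) there are at least $R^{5/4}/K_0$ of them. By regularity, one of them is at distance at least $\sigma R$ from the lines of the tiling. Let $B'$ be the box containing it.

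Continue from this edge until reaching distance $\sigma R/4$. We obtain at least $R^{5/4}/K_1$ interface edges $g^*$. Each is $\epsilon_1R$-central, and the red endpoint $v$ of $g$ is at distance at least $\sigma R/2$ from the perimeter of $B'$.

**Step 2: pendant sets.** Fix such an edge $g$. Follow a path of $F_{B'}$ from $v$ to the perimeter, and consider the part before it first reaches distance $R/(2K_1)$ from $v$. By (P2), no edge $f$ in this part is $\epsilon_1R$-central. The side of $f$ leading to the perimeter reaches distance $\epsilon_1R$ from $f$, so the side containing $v$ does not. Thus $v$ lies in a pendant set $D_f$. This set is red, because $B'$ is unmarked.

Now take $f$ after the last visit of this part to the disk of radius $R/(4K_1)$ about $v$. By (P1), there are at least $R^{5/4}/K_2$ such edges. We claim that $|D_f|\ge\lambda R^2$ for each of them.

Let $h$ be the first edge of the path at distance at least $R/(8K_1)$ from $v$. It is at distance at least $4\epsilon_2R$ from both $v$ and $f$, so it is $\epsilon_2R$-central. Any edge of $C_f$ within $2\epsilon_2R$ of $h$ is $\epsilon_2R$-central in $T^*$, because both ends of the dual path $C_f-f^*$ are at $f$. By (P2), $C_f$ therefore avoids the disk of radius $R/K_2$ about $h$. The vertices of this disk belong to $D_f$, which proves the claim.

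**Step 3: low frequency.** We have found at least $R^{5/2}/(K_1K_2)$ swaps $(f,g)$. Each changes the label of a set $D_f$ from red to blue, where $\lambda R^2\le|D_f|\le R^2$. By (6.1), the argument of $u$ changes by an angle whose absolute value lies in $[\lambda/(4k),1]$.

It remains to bound the degrees. Let $F$ be $F_{B'}$ or one of its neighbors. A swap adds one edge to the forest and one edge to its dual. By (P1), all paths of $F$ and of its dual within $B'$ thus have at most $M=2K_0R^{5/4}+1$ edges.

Any two pendant sets are nested or disjoint. So at most $1/\lambda$ pendant sets are minimal among those of size at least $\lambda R^2$. The edges $f$ for which $D_f$ contains a given minimal set lie on one path. Hence at most $M/\lambda$ edges can be removed in a swap.

For each such $f$, the edges $g$ that can be added are dual to the edges of one dual path, so there are at most $M$ of them. The degree of $F$ is at most $M^2/\lambda$, and $B'$ is active.

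**Step 4: high frequency.** Take one pendant set $D_f$ from Step 2. Among its vertices that have a blue neighbor, let $w$ be one that is farthest from $f$ in the tree. Let $D'$ consist of $w$ and its descendants. No vertex of $D'\setminus\{w\}$ has a blue neighbor.

The lattice remains connected when $w$ is removed. So each connected component of $D'\setminus\{w\}$ has a neighbor outside $D'$, and this neighbor is red. Delete all forest edges incident to $D'$. Span each component by a tree and attach it to such a neighbor.

Finally, attach $w$ either to its former parent or to a blue neighbor. The two resulting forests belong to $\Omega_{B'}$ and differ only in the label of $w$. By (6.1), their values of $u$ differ by at least $c/(kR_0^2)$. So $B'$ is active. ∎

### 6.4 Conclusion

Let $\mathcal N$ be the number of active unmarked boxes, and define $c_1$ by $1-e^{-c_1}=c_0$. Given $\mathcal G$, different boxes are active independently. Lemma 6.1 therefore gives
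$$\prod_B|\varphi_B|\le\mathbf E[e^{-c_1\mathcal N}\mid\mathcal G].$$
We insert this in (6.2) and sum over the choices of edges and labels:
$$\Big|\sum_m\nu_n^\alpha(m)e^{i\theta\cdot m}\Big|\le n^{-5q/4}\,\mathbf E\Big[\sum_{\text{spread cuts}}e^{-c_1\mathcal N}\Big].\tag{6.3}$$

*Every spread cut has a long interface in the bulk.* Both colors meet $[\beta n,(1-\beta)n]^2$, so some red–blue edge lies in this square. The duals of the red–blue edges form an even subgraph of the wired dual graph. Our edge therefore lies on a simple cycle of this subgraph.

Each side of the cycle is a union of sets $V_j$, so the cycle has diameter at least $cn$. All but at most $q$ of its edges belong to $T^*$. It follows that there is an interface path of diameter at least $c_2n$ that stays at distance at least $\beta n/2$ from $\partial Q$.

*Long paths meet many regular boxes.* Group the boxes into blocks of side $LR$, and consider blocks at distance at least $\beta n/4$ from $\partial Q$. Call a block *bad* if its threefold enlargement contains at least $L/2$ irregular boxes.

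Condition on $T$ outside the fivefold enlargement. By Lemma 4.1, each of the $9L^2$ boxes in question is irregular with probability at most $\eta+CL^{-2}$. By Markov's inequality, the block is bad with conditional probability at most $C/L$, where $C$ is universal.

A path of diameter $c_2n$ visits a chain of $M=\lfloor c_3n/(LR)\rfloor$ distinct blocks, in which consecutive blocks touch. If half of them are bad, then at least $M/50$ bad ones have disjoint fivefold enlargements. Let $\mathcal E$ be the event that some chain of $M$ blocks has at least $M/2$ bad members. Successive conditioning gives
$$\mathbf P(\mathcal E)\le CM^2\,16^M(C/L)^{M/50}\le Ce^{-M},$$
once $L$ is a sufficiently large universal constant. We now fix $L$.

Suppose $\mathcal E$ does not occur. Whenever the interface path visits a block that is not bad, it meets at least $L$ boxes in the threefold enlargement, and hence a regular box. It thus meets at least $cM$ distinct regular boxes. Only $O(k)$ of them are marked or have a marked neighbor. By Lemma 6.2, $\mathcal N\ge cM-C$ for every spread cut.

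There are at most $k!\,|\operatorname{Tr}(c'n)|^q$ spread cuts. By the Cauchy–Schwarz inequality and (4.1), the right side of (6.3) is at most
$$C\big(e^{-cM}+\mathbf P(\mathcal E)^{1/2}\big)\le Ce^{-cM}.$$
Since $M\asymp(N\|\theta\|)^{1/2}$, the proposition follows. ∎

## 7 Positivity: proof of Proposition 3.3

Put $\beta=\min_jx_j/10$ and $w=\lfloor\beta n\rfloor$, and let $\epsilon<\beta$. Constants in this section may depend on $x$. Let
$$D=\mathbb Z^2\cap\big((-w,w)\times(0,n)\big).$$
Let $\Gamma$ be the set of chords of $D$ that start with the edge $a$ from $(0,0)$ to $(0,1)$ and end on the top side. Write $|\gamma|$ for the number of edges of $\gamma$.

There are at least $cn^2$ edges $g$ within distance $w/2$ of the center of $D$. For an endpoint $z$ of such an edge, $H(z,a)\ge c/n$, the top side has harmonic measure at least $c$, and $S\ge c$ for every $b$ on the top side. By Lemma 2.1(b),
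$$\sum_{\gamma\in\Gamma}|\gamma|\,W_D(\gamma)\ge\sum_g\sum_{b\text{ top}}p_D(g;a,b)\ge c\,n^2\,n^{-3/4}\,n^{-1}=c\,n^{1/4}.\tag{7.1}$$

For an integer $t$ with $D+t\subset A$, the number of vertices of $V$ to the left of $\gamma+t$ is $nt+s(\gamma)$, where $|s(\gamma)|\le nw$. Fix $\gamma_1,\dots,\gamma_q\in\Gamma$. For large $n$, there are at least $\epsilon n$ integers $t_i$ with
$$|nt_i+s(\gamma_i)-N(x_1+\dots+x_i)|\le\epsilon N.$$
Each of them is within $2\beta n$ of $n(x_1+\dots+x_i)$. Hence the rectangles $D+t_i$ are disjoint subsets of $A$.

Choose one edge $e_i^*$ on each chord $\gamma_i+t_i$. The probability that $T^*$ contains all the other edges of these chords is
$$W_A\Big(\bigcup_i(\gamma_i+t_i)\Big)\ge\prod_iW_D(\gamma_i).$$
The inequality holds because we may keep only the loops contained in the disjoint rectangles.

On this event, $e_1,\dots,e_q$ belong to $T$. With the components labeled from left to right, they form a cut whose sizes lie in the required window. The cut determines the chords, and their starting points determine the $t_i$, so no cut is counted twice. By (7.1), the window has $\nu_n$-mass at least
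$$n^{-5q/4}\big(\epsilon n\cdot c\,n^{1/4}\big)^q=(c\epsilon)^q.$$
This proves Proposition 3.3 and completes the proofs of Theorems 2.3 and 1.1. ∎

## Appendix: Summary of notation

| Notation | Meaning |
|---|---|
| $N$, $q$ | $n^2$ and $k-1$ |
| $T$, $T^*$, $\mathcal U$ | UST of the grid, its wired dual, the whole-plane UST |
| $C_e$, $\operatorname{Tr}(\ell)$ | Dual cycle of $e$; edges whose cycle has diameter at least $\ell$ |
| $W_D$, $p_D$ | Weight of a union of branches; total weight of chords through an edge |
| $Z_m$, $\nu_n$ | Number of cuts with sizes $m$; its rescaled mean |
| $U$ | Dual tree spanned by the net |
| $F_B$, $\Omega_B$, $D_f$ | Forest in a box; its resampling class; a pendant set |
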